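\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{teo}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{defi}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\Sel}{Sel}

\title{Critical elliptic curves: the $3$-isogeny and Selmer companions by elementary means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give simpler proofs of Naccarato's main results on the elliptic curve $E_f$ branched over the critical values of a quartic polynomial $f$. The roots of the resolvent cubic of $f(X)-x$ have constant sum and product. These two equations define the curve which is $3$-isogenous to $E_f$ inside the Galois closure of $f$, and they identify the Hurwitz space of quartics with $Y_0(3)$. We then obtain infinitely many pairs of non-isogenous $2$-Selmer companions by matching local points in the classical $2$-descent. The argument applies to a family strictly larger than the known one.
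\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $K$ be a field of characteristic zero and let $f\in K[X]$ be a quartic. Two curves over $K$ are naturally attached to the cover $f:\PP^1\to\PP^1$. One is its Galois closure $X_f$, whose function field is the splitting field of $f(X)-x$ over $K(x)$. The other is the \textit{critical curve}
\[E_f:\ y^2=\Disc_X(f(X)-x).\]
Their arithmetic was studied by Naccarato in \cite{N1,N2}, whose terminology we keep.

\begin{defi}
A quartic is \textbf{good} if the three roots of its derivative are distinct and are not in arithmetic progression. Two quartics are \textbf{linearly equivalent} if they differ by affine changes of coordinate on the source and on the target.
\end{defi}

We write $\HH_4$ for the reduced Hurwitz space of quartics, that is, the coarse moduli space over $\Q$ of good quartics up to linear equivalence. For a finite group $G$, we write $M(G)$ for the coarse moduli space over $\Q$ of connected $G$-covers of elliptic curves that are unramified away from the origin \cite{Ch1}.

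The isomorphism $\HH_4\simeq Y_0(3)$ was first deduced in \cite{N1} from the classification of congruence subgroups of genus zero. In \cite{N2} it is explained by a $3$-isogeny inside $X_f$. The geometry of $X_f$ is then used to produce infinitely many pairs of \textit{$2$-Selmer companions} in the sense of Mazur and Rubin \cite{MR}: elliptic curves over a number field whose twists by any one quadratic character have isomorphic $2$-Selmer groups. The purpose of this note is to reach these results with fewer tools.

\subsection{Main results and outline}

After recording an identity between critical points and critical values in \S\ref{s2}, we prove in \S\ref{s3} the $3$-isogeny theorem \cite[Theorem 1]{N2} and its modular form \cite[Theorem 3.5]{N2}.

\begin{teo}\label{A}
Let $f\in K[X]$ be a good quartic. The Galois closure of $f$ factors over $K$ as
\[X_f\xrightarrow{\ \nu\ }\widetilde E_f\xrightarrow{\ \psi\ }E_f\xrightarrow{\ x\ }\PP^1,\]
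where $\nu$ has degree $4$ and $\psi$ is a $3$-isogeny of elliptic curves over $K$.
\end{teo}

\begin{teo}\label{B}
There are isomorphisms $\HH_4\simeq M(A_4)\simeq Y_0(3)$ over $\Q$, under which $f$ corresponds to the cover $X_f\to E_f$ and to the pair $(E_f,\ker\widehat\psi)$.
\end{teo}

In \cite{N2}, the isogeny is inferred from the monodromy and inertia groups of $f$. The modular statement then requires a correspondence between quartics and genus-$2$ covers of elliptic curves, as well as the degree of $\HH_4$ over the $j$-line. Here $\widetilde E_f$, $\nu$ and $\psi$ are read off from the coefficients of one cubic polynomial, and none of those inputs is needed.

In \S\ref{s4}, which is independent of \S\ref{s3}, we prove the companion theorem \cite[Theorem 2]{N2} (cf.\ Theorem \ref{family} for the explicit family).

\begin{teo}\label{C}
There are infinitely many pairs of elliptic curves over $\Q$, no two of them related by twisting, such that the curves in each pair are $2$-Selmer companions over every number field and are not isogenous, even over $\overline\Q$.
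\end{teo}

The proof in \cite{N2} obtains a $4$-congruence from a split genus-$2$ Jacobian, shows by Tate uniformization that it preserves canonical subgroups, and applies the criterion of \cite[Theorem 3.1]{MR} and Mazur's theorem on rational isogenies. We replace all of these steps by Hensel's lemma, the basic facts of $2$-descent and a point count over $\F_5$. We do not revisit the results of \cite{N2} on $4$-Selmer groups, nor its applications.

\section{Critical points and critical values}\label{s2}

Affine changes of coordinate over $K$ preserve the splitting field of $f(X)-x$ and multiply its discriminant by a square in $K^\times$. We may therefore always take
\[f(X)=X^4+2AX^2+4BX,\qquad g(X):=\tfrac14f'(X)=X^3+AX+B.\]
The roots $\theta_1,\theta_2,\theta_3$ of $g$ have sum zero, so they are in arithmetic progression exactly when one of them vanishes. Hence $f$ is good if and only if $B(4A^3+27B^2)\ne0$. Put
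\[a_i=\theta_i^2,\qquad b_i=-f(\theta_i).\]
Once the roots are labelled, we also write
\begin{equation}\label{rh}
\theta_1=r+h,\qquad\theta_2=r-h,\qquad\theta_3=-2r,\qquad\text{so that}\quad A=-3r^2-h^2.
\end{equation}
The next identity appears in \cite[\S4.2]{N2}, where it serves to describe the $4$-congruence.

\begin{lem}\label{id}
If $\{i,j,k\}=\{1,2,3\}$, then
\[a_i-a_j=-\theta_k(\theta_i-\theta_j),\qquad b_i-b_j=(\theta_i-\theta_j)^2(a_i-a_j).\]
\end{lem}

\begin{proof}
We may take $(i,j)=(1,2)$. Then $\theta_1-\theta_2=2h$ and $a_1-a_2=4rh$, while
\[b_1-b_2=-\int_{-h}^hf'(r+t)\,dt=-\int_{-h}^h4(t^2-h^2)(t+3r)\,dt=16rh^3.\qedhere\]
\end{proof}

So, for good $f$, the $a_i$ are distinct and so are the $b_i$. Since $\Disc_X(f(X)-x)=256\prod_i(f(\theta_i)-x)$, the critical curve is an elliptic curve, with origin at infinity.

\section{The Galois closure through the resolvent cubic}\label{s3}

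\subsection{The $3$-isogeny}

Let $r_1,\dots,r_4$ be the roots of $f(X)-x$. Recall from the classical solution of the quartic \cite[\S14.6]{DF} that
\begin{equation}\label{uvw}
u=-(r_1+r_2)^2,\qquad v=-(r_1+r_3)^2,\qquad w=-(r_1+r_4)^2
\end{equation}
are the roots of the resolvent cubic
\[R_x(T)=T^3-4AT^2+4(A^2+x)T+16B^2,\]
and that $R_x$ has the same discriminant as $f(X)-x$. Naccarato notes, as a consequence of his construction, that the resolvent cover is the quotient of the $3$-isogeny by the elliptic involutions \cite[\S3.2]{N2}. We argue in the opposite direction, starting from the fact that $x$ occurs in only one coefficient of $R_x$.

\begin{proof}[Proof of Theorem \ref{A}]
Let $\widetilde E_f$ be the projective closure of the plane cubic
\begin{equation}\label{cubic}
u+v+w=4A,\qquad uvw=-16B^2.
\end{equation}
It meets the line at infinity in three distinct $K$-rational points, which are therefore smooth. At an affine singular point we would have $vw=uw=uv$, hence $u=v=w=4A/3$ and $4A^3+27B^2=0$. Thus $\widetilde E_f$ is an elliptic curve over $K$. We take as its origin the point at infinity $(u:v:w)=(0:1:-1)$.

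Define
\[\psi(u,v,w)=(x,y)=\Bigl(\tfrac14(uv+vw+wu)-A^2,\ (u-v)(v-w)(w-u)\Bigr).\]
At any point of \eqref{cubic}, the coordinates $u,v,w$ are the roots of $R_x$. So $y^2=\Disc R_x$, and $\psi$ extends to a $K$-morphism $\widetilde E_f\to E_f$. As $u,v,w$ are integral over $K[x]$, the three points at infinity map to the origin. The fibre over an affine point $(x,y)$ with $y\neq0$ consists of the three orderings of the roots of $R_x$ which give the prescribed sign of $y$. Hence $\psi$ is a $3$-isogeny, whose kernel is the set of points at infinity. The functions \eqref{uvw} define $\nu:X_f\to\widetilde E_f$ over $K$, and $x\circ\psi\circ\nu=x$ by construction.

Finally, the degree of $X_f\to\PP^1$ is divisible by $6$ by the above, and by $4$ because $f(X)-x$ is irreducible. Its Galois group is thus $A_4$ or $S_4$. The discriminant is a cubic in $x$, hence not a square, so the group is $S_4$, over $\overline K$ as well as over $K$. This gives $\deg\nu=4$.
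\end{proof}

\subsection{The moduli spaces}

The curve of triples with given sum and product is well known in Diophantine analysis, as is its Weierstrass form; see \cite{MZ,SE}. In our case, the projective change of coordinates $(\xi,\eta)=(16B^2/u,\,16B^2v/u)$ turns \eqref{cubic} into
\begin{equation}\label{tate}
\eta^2-4A\xi\eta+16B^2\eta=\xi^3,
\end{equation}
with $\ker\psi$ generated by $(0,0)$. This is the standard normal form for a point of order $3$ \cite[Chapter 4, \S2]{Hu}: every pair $(E,P)$ with $P$ of order $3$ can be written as $\eta^2+c_1\xi\eta+c_3\eta=\xi^3$ with $P=(0,0)$ and $c_3(c_1^3-27c_3)\ne0$, uniquely up to $(c_1,c_3)\mapsto(\lambda c_1,\lambda^3c_3)$. Accordingly $Y_0(3)=Y_1(3)$ is the affine line over $\Q$ with coordinate $c_1^3/c_3$, punctured at $27$.

We also recall from \cite{Ch1} how $M(G)$ is defined. It is the coarse space of a stack $\mathscr M(G)$ which is finite \'etale over the moduli stack of elliptic curves over $\Q$. The geometric fibre over $E$ is the set of surjections $\pi_1(E\setminus\{0\})\to G$ up to conjugation in $G$, and this fundamental group is free on two generators. A surjection $G\to G'$ induces $\mathscr M(G)\to\mathscr M(G')$ by composition. Chen and Deligne have shown that all metabelian groups give congruence modular curves (see \cite[\S5.2]{Ch2}); for $A_4$ a direct count is enough.

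\begin{proof}[Proof of Theorem \ref{B}]
Two normalized quartics are linearly equivalent exactly when their coefficients are related by $(A,B)\mapsto(\lambda^2A,\lambda^3B)$. Hence $\HH_4$ is the affine line with coordinate
\[N=4A^3/B^2,\]
punctured at $-27$. By \eqref{tate}, the map $f\mapsto(\widetilde E_f,\ker\psi)$ is given by $c_1^3/c_3=-N$, so it is an isomorphism $\HH_4\to Y_0(3)$ over $\Q$. Passing to the dual isogeny is an involution of $Y_0(3)$ over $\Q$, so $f\mapsto(E_f,\ker\widehat\psi)$ is an isomorphism too.

Now consider $A_4\to A_4/V_4=C_3$. A generating pair of $C_3$ has $16$ lifts to $A_4$. The proper subgroups of $A_4$ that surject onto $C_3$ are the four subgroups of order $3$, and each contains exactly one lift. The other $12$ lifts generate $A_4$. Conjugation by $A_4$ permutes them freely, since the centre is trivial, and hence transitively. So $\mathscr M(A_4)\to\mathscr M(C_3)$ is a morphism of finite \'etale covers which is bijective on fibres, and is therefore an isomorphism. A surjection $\pi_1(E\setminus\{0\})\to C_3$ is the same as a surjection $E[3]\to C_3$, which is determined by its kernel up to the automorphism $-1$ of $E$. Thus $M(A_4)\simeq M(C_3)\simeq Y_0(3)$ over $\Q$.

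It remains to match the two descriptions. The cover $X_f\to E_f$ has group $A_4$ and cyclic cubic subcover $\psi$. By \eqref{uvw}, $\nu$ is obtained by extracting square roots of $-u,-v,-w$, which are units on the affine curve \eqref{cubic}. So $X_f\to E_f$ is unramified away from the origin, and its class in $M(A_4)$ maps to $(E_f,\ker\widehat\psi)$.
\end{proof}

\section{Local arithmetic and Selmer companions}\label{s4}

We work with the two curves considered in \cite[\S5]{N2}, namely
\[E:\ y^2=\prod_{i=1}^3(x-b_i),\qquad E':\ y^2=\prod_{i=1}^3(x-a_i).\]
The first is isomorphic to $E_f$ through $(x,y)\mapsto(-x,16y)$. The second arises in \cite{N2} as a Prym variety, but we only need its equation. As in the work of Mazur and Rubin \cite{MR}, on which Spencer's families of $3$-Selmer companions \cite{Sp} also rest, the aim is to show that the local Kummer images agree at every place. We do so by comparing abscissas of points.

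\subsection{Matching local points}

Let $f\in\Q[X]$ be good, let $F$ be a field of characteristic zero and let $d\in F^\times$. Put $L=F[X]/(g)$, let $\theta\in L$ be the class of $X$, and set $a=\theta^2$ and $b=-f(\theta)$. By Lemma \ref{id}, each of $a$ and $b$ generates $L$. The twists of $E'$ and $E$ by $d$ are the curves
\[C_e:\ dy^2=\mathrm{N}_{L/F}(x-e)\]
for $e=a$ and $e=b$ respectively. We use three standard facts on $2$-descent, valid for any elliptic curve written in this form; see \cite[\S\S2--3]{BK} or \cite[\S4]{St}.

\begin{enumerate}
\item[(D1)] $H^1(F,C_e[2])$ is identified, compatibly with extension of $F$, with the kernel of the norm $L^\times/L^{\times2}\to F^\times/F^{\times2}$. The Kummer map embeds $C_e(F)/2C_e(F)$ in this group, and sends an affine point $(x,y)$ with $y\ne0$ to $d(x-e)$. We call its image $W_e$.
\item[(D2)] If $F$ is a local field, then $2C_e(F)$ is open in $C_e(F)$, of index $\#C_e(F)[2]/\|2\|_F$. Here $\|\cdot\|_F$ is the normalized absolute value, with $\|2\|_{\C}=4$.
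\item[(D3)] If $F$ is a local field of odd residue characteristic and $C_e$ has good reduction, then $W_e$ is the subgroup of unramified classes, those which become trivial over the maximal unramified extension of $F$.
\end{enumerate}

\begin{defi}
Let $s\in F$ be different from $a_1,a_2,a_3$. A \textbf{partner} of $s$ is an element $x\in F$ such that $(x-b_i)/(s-a_i)$ is a nonzero square in $F(\theta_i)$ for $i=1,2,3$.
\end{defi}

Equivalently, $(x-b)/(s-a)\in L^{\times2}$. Taking norms, we see that if $s$ is the abscissa of a point of $C_a(F)$, then any partner of $s$ is the abscissa of a point of $C_b(F)$ with the same Kummer class. Notice that the definition does not involve $d$.

When $F$ is a non-archimedean local field, we extend its absolute value to $\overline F$. We write $\sim$ for equality up to nonzero squares, and use repeatedly that, by Hensel's lemma, $1+t$ is a square in $F(t)$ whenever $|t|<|4|$. The following lemma handles two nearby critical points, in every residue characteristic at once.

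\begin{lem}\label{close}
Let $F$ be a non-archimedean local field. Suppose that, for some labelling \eqref{rh}, the ratio $\tau=h/(3r)$ satisfies $|\tau|<|4|$. Then every $s\in F\setminus\{a_1,a_2,a_3\}$ has a partner.
\end{lem}

\begin{proof}
We have $|\theta_1-\theta_2|<|\theta_1-\theta_3|=|\theta_2-\theta_3|$, so $\theta_3$ is fixed by Galois. Hence $r,h^2\in F$ and $F(\theta_1)=F(\theta_2)=F(h)$. By Lemma \ref{id},
\[a_{1,2}-a_3=p\pm2rh,\qquad b_{1,2}-b_3=(3r\pm h)^3(-r\pm h)=q\pm8rh^3,\]
where
\[p=-3r^2(1-3\tau^2),\qquad q=-27r^4(1-6\tau^2-3\tau^4).\]
In particular $p\sim-3\sim q$ in $F$. Put $\alpha=2rh/p$ and $\beta=8rh^3/q$, so that
\[|\alpha|=|2\tau|<|8|,\qquad|\beta|=|8\tau^3|<|16|.\]
Write $s=a_3+p(1+S)$, and look for a partner $x=b_3+q(1+T)$ with $T\in F$. Since $s-a_{1,2}=p(S\mp\alpha)$ and $x-b_{1,2}=q(T\mp\beta)$, we need
\[1+T\sim1+S\ \text{ in }F,\qquad T\mp\beta\sim S\mp\alpha\ \text{ in }F(h).\]

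\textit{Suppose $|S|<|4|$.} The ratio $\kappa=\beta/\alpha=4h^2p/q$ lies in $F$, is a square in $F(h)$, and has $|\kappa|=|4\tau^2|<1$. Take $T=\kappa S$. Then $1+S$ and $1+T$ are both squares, and $T\mp\beta=\kappa(S\mp\alpha)$.

\textit{Suppose $|S|\ge|4|$.} Then $|\alpha^2/S^2|<|4|$, so $S^2-\alpha^2$ is a square in $F$. We can thus write $S=z+z'$ with $z,z'\in F$, $zz'=\alpha^2/4$ and $|z'|\le|z|$. Now $|z'|\le|\alpha/2|<|4|$, so $1+z'$ is a square and $|z|=|S|$. Take $T=z/(1+z')$. Then $1+T=(1+S)/(1+z')\sim1+S$. Moreover $|\beta/T|<|4|$, so
\[T\mp\beta\sim T\sim z\sim\frac{(z\mp\alpha/2)^2}{z}=S\mp\alpha.\qedhere\]
\end{proof}

\subsection{An infinite family of companions}

We now take $(A,B)=(N,-2N)$, so that $N$ is the coordinate on $\HH_4$ used in \S\ref{s3}.

\begin{thm}\label{family}
Let $N\ne-27$ be an integer with $N\equiv5\pmod{32}$, and let $f(X)=X^4+2NX^2-8NX$. Then $E$ and $E'$ are $2$-Selmer companions over every number field.
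\end{thm}

\begin{proof}
The quartic is good, and $g=X^3+NX-2N$. By (D1), over a number field the $2$-Selmer groups of $C_a$ and $C_b$ are subgroups of one and the same group, cut out by the local conditions $W_a$ and $W_b$. It suffices to show that $W_a=W_b$ for every local field $F$ of characteristic zero and every $d\in F^\times$.

By (D2), these two groups have the same order, and each element of $W_a$ comes from an affine point $(s,y)\in C_a(F)$ with $y\neq0$. Fix such a point. We must show that its class lies in $W_b$, which is the case if $s$ has a partner.

\smallskip
\textit{Archimedean places.} There is nothing to prove for $F=\C$. For $F=\R$ only the real $\theta_i$ matter, and by Lemma \ref{id} the corresponding $a_i$ and $b_i$ are ordered in the same way. So there is an $x$ giving $x-b_i$ the sign of $s-a_i$ for all these $i$.

\smallskip
\textit{Places above $2$.} As $g(-6)=-8(N+27)\equiv0\pmod{256}$ and $g'(-6)$ is odd, $g$ has a root $\theta_3\in-6+256\Z_2$. In \eqref{rh} we then have $r\equiv3\pmod{128}$ and $h^2=-N-3r^2\equiv0\pmod{32}$. Hence $|\tau|=|h|<|4|$, and Lemma \ref{close} applies.

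\smallskip
\textit{Odd places, with the distances $|\theta_i-\theta_j|$ not all equal.} Label the roots so that $|\theta_1-\theta_2|<|\theta_1-\theta_3|$. This reads $|h|<|3r+h|$, so $|\tau|<1=|4|$ and Lemma \ref{close} applies again.

\smallskip
\textit{Odd places, with the three distances equal to $\rho$.} If $g$ has no root in $F$, both groups are trivial by (D2), so assume it has one. The Newton polygon of $g$ shows that all $\theta_i$ have absolute value $\mu=|N|^{1/3}$. By Lemma \ref{id},
\[|a_i-a_j|=\mu\rho,\qquad|b_i-b_j|=\mu\rho^3\qquad(i\ne j).\]
If $|s-a_i|<\mu\rho$ for some $i$, then this $i$ is unique, so $\theta_i\in F$, and we label it $3$. Otherwise the three numbers $|s-a_i|$ are equal, and we let $\theta_3$ be any root in $F$. Put $c=s-a_3\in F^\times$.
\begin{itemize}
\item If $|c|<\mu\rho$, then $x=b_3+ct^2$ is a partner for small $t\in F^\times$. Indeed $x-b_3\sim s-a_3$, and for $j=1,2$ Lemma \ref{id} gives $x-b_j\sim b_3-b_j\sim a_3-a_j\sim s-a_j$ in $F(\theta_j)$.
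\item If $|c|>\mu\rho$, then $x=b_3+ct^2$ is a partner for large $t\in F^\times$, since $x-b_i\sim c\sim s-a_i$ in $F(\theta_i)$ for all $i$.
\item If $|c|=\mu\rho$, we change $d$ by a square so that $d=\prod_i(s-a_i)$, whence $|d|=|c|^3$. Then $C_a$ and $C_b$ have the models
\[y^2=\prod_i\bigl(x-dc^{-4}(a_i-a_3)\bigr),\qquad y^2=\prod_i\bigl(x-d\theta_3^2c^{-6}(b_i-b_3)\bigr)\]
over $F$. In each of them the roots are integral and differ by units. Both curves thus have good reduction, and $W_a=W_b$ by (D3).\qedhere
\end{itemize}
\end{proof}

\begin{rem}
Theorem 5.5 of \cite{N2} treats the quartics $X^4+2AX^2-8X$ with $A\equiv-3\pmod{32}$ and $A\neq-3$. Up to rescaling over $\Q$, these are the members of our family with $N=A^3$. That $N$ is a cube is what places them in the equicritical family discussed in \cite[\S6.1]{N2}. Theorem \ref{family} shows that this condition is not needed for $2$-Selmer companionship.
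\end{rem}

To finish, we single out a congruence class of $N$ on which the two curves cannot be isogenous.

\begin{proof}[Proof of Theorem \ref{C}]
Let $N>0$ with $N\equiv101\pmod{160}$, so that $N\equiv5\pmod{32}$ and $N\equiv1\pmod5$. Expanding the products, the companions of Theorem \ref{family} are
\begin{align*}
E&:\ y^2=x^3-2N^2x^2+N^3(N+72)x-8N^4(N+54),\\
E'&:\ y^2=x(x+N)^2-4N^2.
\end{align*}
Modulo $5$ they reduce to the smooth curves $y^2=(x+1)^3-1$ and $y^2=x(x+1)^2+1$. These have $6$ and $10$ points over $\F_5$, so their Frobenius traces are $0$ and $-4$. Thus $E$ is supersingular at $5$ while $E'$ is ordinary, and the two curves are not isogenous over $\overline\Q$.

For the same reason, the curve $E$ of one pair is never a twist of the curve $E'$ of another. Finally, $j(E')=-16N^2/(N+27)$ is strictly decreasing for $N>0$, so no two of our pairs are related by twisting.
\end{proof}

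\begin{thebibliography}{99}

\bibitem{BK} A. Brumer and K. Kramer, \textit{The rank of elliptic curves}, Duke Math. J. \textbf{44} (1977), 715--743.

\bibitem{Ch1} W. Y. Chen, \textit{Moduli interpretations for noncongruence modular curves}, Math. Ann. \textbf{371} (2018), 41--126.

\bibitem{Ch2} W. Y. Chen, \textit{Noncongruence modular curves as Hurwitz spaces}, arXiv:2510.12003.

\bibitem{DF} D. S. Dummit and R. M. Foote, \textit{Abstract algebra}, 3rd ed., Wiley, 2004.

\bibitem{Hu} D. Husem\"oller, \textit{Elliptic curves}, 2nd ed., Graduate Texts in Mathematics 111, Springer, 2004.

\bibitem{MR} B. Mazur and K. Rubin, \textit{Selmer companion curves}, Trans. Amer. Math. Soc. \textbf{367} (2015), 401--421.

\bibitem{MZ} G. Moreland and M. E. Zieve, \textit{Some Diophantine equations related to positive-rank elliptic curves}, arXiv:1304.1442.

\bibitem{N1} F. Naccarato, \textit{The arithmetic of critical values I: equicritical quartic polynomials}, arXiv:2501.03244.

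\bibitem{N2} F. Naccarato, \textit{The arithmetic of critical values II: critical elliptic curves}, arXiv:2608.29836.

\bibitem{SE} M. Sadek and N. El-Sissi, \textit{Partitions with equal products and elliptic curves}, Osaka J. Math. \textbf{52} (2015), 515--525.

\bibitem{Sp} H. Spencer, \textit{Constructing families of $3$-Selmer companions}, arXiv:2502.01351.

\bibitem{St} M. Stoll, \textit{Implementing $2$-descent for Jacobians of hyperelliptic curves}, Acta Arith. \textbf{98} (2001), 245--277.

\end{thebibliography}

\end{document}
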